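\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\FI}{\mathbf{FI}}
\newcommand{\OI}{\mathbf{OI}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sU}{\mathsf{U}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\tI}{\widetilde{I}}
\newcommand{\tJ}{\widetilde{J}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\id}{id}

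\begin{document}

\title[Ideals of image closures in arbitrary characteristic]{Ideals of image closures of symmetric wide-matrix varieties in arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Draisma, Eggermont, Farooq and Meier showed that the image closure of a $\Sym(\NN)$-equivariant morphism from $k\times\NN$-matrices to $\NN\times\cdots\times\NN$-tensors is cut out, as a set, by finitely many orbits of equations. They conjectured that finitely many orbits generate its ideal. We prove that, over any Noetherian ring, this is true up to a single positive integer $N$: finitely many orbits of equations generate an ideal that contains $Nf$ and $f^N$ for every equation $f$, and over which every equation is integral. The same holds for every symmetric closed subscheme of the image closure. Over fields, $N$ and the degrees of the equations of the image closure are bounded in terms of the format and the degree of the morphism. In particular, for a given format and degree, the conjecture holds in all but finitely many characteristics.
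\end{abstract}

\maketitle

\section{Introduction}

Over a Noetherian ring, every $\Sym(\NN)$-stable ideal in the coordinate ring of $k\times\NN$-matrices is generated by finitely many orbits \cite{Coh,AH,HS}. Spaces of $\NN\times\cdots\times\NN$-tensors do not have this property, but many of their interesting subvarieties are parametrised by $k\times\NN$-matrices. Draisma, Eggermont, Farooq and Meier \cite{DEFM} proved that such subvarieties inherit finiteness at the level of closed sets.

At the level of ideals the characteristic matters: in characteristic $2$, the coordinate ring of such a subvariety can contain symmetric ideals that are not finitely generated \cite[Section 1.1]{DEFM}. In this paper we show that, for each ideal, the failure of finite generation is controlled by one integer, which does not grow with the size of the tensors.

\subsection{Main Theorem}

Throughout, $K$ is a commutative Noetherian ring and $\FI$ is the category of finite sets and injections. An $\FI$-algebra is a functor from $\FI$ to commutative $K$-algebras. The remaining terminology is recalled in Section~\ref{sec:prelim}.

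\begin{thm}[Main Theorem]\label{thm:main}
Let $\phi:B\to A$ be a morphism of finitely generated $\FI$-algebras over $K$, with $A$ generated in width at most $1$. Let $J$ be $\Ker\phi$, or any $\FI$-ideal of $B$ containing $\Ker\phi$. Then there are a finitely generated $\FI$-ideal $I\subseteq J$ and an integer $N\geq1$ such that, for every finite set $S$ and every $f\in J(S)$,
\begin{enumerate}
\item $Nf\in I(S)$;
\item $f^N\in I(S)$;
\item $f$ is integral over the ideal $I(S)$.
\end{enumerate}
In particular, $J$ becomes finitely generated over $K[1/N]$.
\end{thm}

Under the same hypotheses, the Main Theorem of \cite{DEFM} amounts to the statement that each such $J$ has the same radical as a finitely generated $\FI$-ideal. The exponent needed for $f$ is then allowed to depend on $f$ and $S$.

Applying Theorem~\ref{thm:main} to the union of a chain strengthens the topological Noetherianity proved in \cite{DEFM} as follows.

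\begin{cor}
For every chain $\Ker\phi\subseteq J_1\subseteq J_2\subseteq\cdots$ of $\FI$-ideals there are $n,N\geq1$ such that $Nf$ and $f^N$ lie in $J_n$ for all $f\in\bigcup_iJ_i$. If the $J_i$ are integrally closed, then the chain stabilises. \qed
\end{cor}

Conjecture 1.3 of \cite{DEFM} predicts that $\Ker\phi$ is finitely generated. Over a field of characteristic $p$, part (1) gives this only if $p\nmid N$. Our second theorem chooses $N$ before the field.

Say that $\phi:B\to A$ has \emph{complexity at most $c$} if:
\begin{itemize}
\item $B$ is a free $\FI$-algebra on at most $c$ generators of width at most $c$;
\item $A$ is the quotient of a free $\FI$-algebra on at most $c$ generators of width at most $1$ by at most $c$ relations of width and degree at most $c$;
\item $\phi$ sends the generators of $B$ to classes of polynomials of degree at most $c$.
\end{itemize}

\begin{thm}\label{thm:uniform}
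For every $c$ there is an integer $N=N(c)\geq 1$ with the following property. Let $\phi$ be a morphism of complexity at most $c$ over an arbitrary field $L$. Then $\Ker\phi$ contains an $\FI$-ideal $I$, generated by at most $N$ elements of width and degree at most $N$, such that
\begin{enumerate}
\item if the characteristic of $L$ does not divide $N$, then $\Ker\phi=I$;
\item in every characteristic, $f^N\in I$ for all $f\in\Ker\phi$.
\end{enumerate}
\end{thm}

So for each $c$ the conjecture holds, with uniform bounds, outside a finite set of prime characteristics. In the remaining characteristics it holds up to one fixed Frobenius power.

The integer $N$ cannot be removed from the Main Theorem. Indeed, the cone over the Grassmannian of $2$-planes in characteristic $2$ has an infinite strictly ascending chain of $\FI$-ideals (see \cite[Section 1.1]{DEFM}), and for the union $J$ of this chain $N$ must be even. We do not claim that $\Ker\phi$ is finitely generated in the characteristics dividing $N(c)$, and we obtain no explicit value for $N(c)$. We also do not know whether part (2) of the Main Theorem can be strengthened to $J^N\subseteq I$.

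\subsection{Relations to existing literature}

The closest earlier work is \cite{DEFM}, from which we take the strategy of placing the image inside a variety defined by minors of flattenings. For monomial maps, finite generation of the kernel was proved in \cite{DEKL}.

In characteristic zero, Draisma \cite{Dra} used Reynolds operators to transfer Noetherianity from wide matrices to rings of invariants. Our substitute for the Reynolds operator is to lift an invariant to an endomorphism of a Steinberg module, and then to take the trace or the determinant. This use of Steinberg modules and determinants is due to Haboush \cite{Hab}; for lifting powers of invariants over arbitrary base rings, see \cite{FvdK}. The point of the present paper is that \emph{one} Steinberg module serves for all sizes of the tensors, and that for almost all primes the trivial module does. We deduce this by comparing two linear bounds: one on degrees of syzygies, obtained from initial ideals as in \cite{ERT}, and one on weights in cohomology, in the spirit of \cite{FP}. Good filtrations were used to extend a theorem of invariant theory to large characteristic in \cite{DM}.

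\begin{ex}
The $k$-factor model is parametrised by
\[ \sigma_{ij}\mapsto\sum_{l=1}^k a_{il}a_{jl}+\delta_{ij}d_i. \]
Set-theoretic finiteness is proved in \cite{Dra}, and finiteness of the ideal for $k=2$ in \cite{BD}. By Theorem~\ref{thm:uniform}, for each $k$ there is an $N_k$ such that the ideal is generated in degree and width at most $N_k$ over every field whose characteristic does not divide $N_k$. By the Main Theorem, the ideal over $\ZZ$ is finitely generated up to torsion of bounded exponent.
\end{ex}

\subsection{Organisation of this paper}

Section~\ref{sec:prelim} collects the known results that we use. Section~\ref{sec:trains} reduces the problem to ideals in a ring of invariants. Section~\ref{sec:slope} bounds degrees of syzygies, and Section~\ref{sec:lifting} turns this bound into a lifting property for matrix-valued invariants. The Main Theorem is proved in Section~\ref{sec:proof}, and Theorem~\ref{thm:uniform} in Section~\ref{sec:uniform}.

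\section{Preliminaries}\label{sec:prelim}

Unadorned tensor products are taken over $\ZZ$, and $[n]=\{1,\ldots,n\}$.

\subsection{$\FI$-algebras and initial ideals}

The \emph{free} $\FI$-algebra on generators of widths $e_1,\ldots,e_m$ sends $S$ to the polynomial ring with one variable for each $g\in[m]$ and each injection $[e_g]\to S$. An $\FI$-algebra is \emph{finitely generated} if it is a quotient of such an algebra, and finitely generated \emph{in width at most $1$} if one can take all $e_g\leq1$. An \emph{$\FI$-ideal} of $B$ is a subfunctor consisting of ideals. By a generator of width at most $n$ of an $\FI$-ideal we mean one that lies in $B([e])$ for some $e\leq n$. All our assertions may be checked on the sets $S=[n]$. These sets and their increasing injections form the category $\OI$.

\begin{thm}[{\cite{Coh,AH,HS}, \cite[Theorem 6.15]{NR}}]\label{thm:noeth}
Let $P$ be a free $\FI$-algebra over $K$ on finitely many generators of width at most $1$. Every submodule of a finitely generated $\FI$-module over $P$ is finitely generated. The same holds for $\OI$-modules over $P$.
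\end{thm}

For an ideal $Q\subseteq K[x_1,\ldots,x_k]$ and a monomial order, the initial ideal is $\ini(Q)=\bigoplus_u\fc_ux^u$. Here the ideal $\fc_u\subseteq K$ consists of $0$ and the leading coefficients of the elements of $Q$ with leading monomial $x^u$.

\begin{de}
Let $a\geq1$. The ideal $Q$ is \emph{$a$-bounded} if, for some monomial order, $\ini(Q)$ is generated by terms of degree at most $a$ whose coefficients take at most $a$ distinct values.
\end{de}

For $P$ as in Theorem~\ref{thm:noeth}, order the variables of $P([n])$ first by their index in $[n]$ (index $0$ for generators of width $0$) and then by the number of the generator. The resulting lexicographic monomial orders are preserved by increasing injections. Hence the initial ideals of an $\FI$-ideal form an $\OI$-ideal, which is generated by finitely many terms. This proves the following.

\begin{lem}\label{lem:bounded}
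For every $\FI$-ideal $Q$ of $P$ there is an $a$ such that $Q([n])$ is $a$-bounded for all $n$. \qed
\end{lem}

\subsection{Good filtrations}

Let $G$ be a finite product of copies of the group scheme $\GL_r$ over $\ZZ$. A $G$-module is a comodule over $\ZZ[G]$, on an arbitrary abelian group. Let $\sT$ be the diagonal torus and $\sB=\sT\sU$ the Borel subgroup corresponding to the negative roots.

Weights are integer vectors, and $|\nu|$ is the sum of the absolute values of the entries of $\nu$. Put $\hgt\nu=\frac12\sum_{\alpha>0}\langle\nu,\alpha^\vee\rangle$. This height is nonnegative on dominant weights and at least $1$ on positive roots, and $|\hgt\nu|\leq r|\nu|$. Let $\delta$ be the weight that equals $(r-1,\ldots,1,0)$ on each factor.

Write $\nabla(\lambda)$ for the dual Weyl module of highest weight $\lambda$. A module over $\ZZ$ or $\FF_p$ is \emph{good} if it has a finite filtration whose quotients are dual Weyl modules over that ring. A graded module is good if its graded pieces are. We use the following facts from \cite{Jan}.

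\begin{itemize}
\item[(G1)] Cohomology commutes with direct limits and flat base change. A $G$-module that is finitely generated over $\ZZ$ has finitely generated cohomology groups (I.4.13, I.4.17, II.B.5).
\item[(G2)] Good modules have no higher cohomology. The invariants in $\nabla(\lambda)\otimes\nabla(\nu)$ have rank $1$ if $\nu=-w_0\lambda$ and vanish otherwise (II.4.13, II.B.4). Tensor products of good modules are good, and so are their restrictions to Levi subgroups (Wang, Donkin, Mathieu; II.4.21, II.4.24, II.B.9).
\item[(G3)] For a finite-dimensional $G$-module $M$ over $\FF_p$ we have $H^j(G,M\otimes\nabla(\lambda))=H^j(\sB,M\otimes\lambda)$. If $\lambda+\nu$ is dominant for all weights $\nu$ of $M$, then $M\otimes\nabla(\lambda)$ is good. Both follow from the tensor identity and Kempf's vanishing theorem (I.4.8, II.4.5).
\item[(G4)] Over $\FF_p$, the module $\nabla(\lambda)$ is simple if $\langle\lambda+\delta,\alpha^\vee\rangle\leq p$ for all $\alpha>0$ (II.5.6).
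\item[(G5)] Let $q=p^e$. Over $\FF_p$, the Steinberg module $\nabla((q-1)\delta)$ is simple, so its dual is again a dual Weyl module. Its restriction to the Frobenius kernel $\sU_e$ is the regular representation (II.3.7, II.3.18).
\item[(G6)] For odd $p$, the ring $H^*(\mathbb{G}_a,\FF_p)$ is free graded-commutative on classes of degree $1$ and weights $1,p,p^2,\ldots$, and classes of degree $2$ and weights $p,p^2,\ldots$ (I.4.27).
\end{itemize}

\subsection{Schur functors}

Let $\bS_\lambda$ be the Schur functor on free $\ZZ$-modules of finite rank. Thus $\bS_\lambda V$ is the dual Weyl module of $\GL(V)$ if $\lambda$ has at most $\operatorname{rk}V$ parts, and is zero otherwise. Every endomorphism of the strict polynomial functor $\bS_\lambda$ is multiplication by an integer. A graded strict polynomial functor is \emph{good} if each graded piece has a finite filtration by Schur functors. Equivalently, each graded piece has a good value on a module whose rank is at least its degree. By (G2), if $F$ is good and $W$ is free of finite rank, then $F(-\otimes W)$ is good.

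Each graded piece of $\Sym(U\otimes V)$ has the natural \emph{Cauchy filtration}, with one quotient $\bS_\lambda U\otimes\bS_\lambda V$ for each partition $\lambda$ of the degree. The ideal of $(r+1)$-minors is the step of this filtration formed by the $\lambda$ with more than $r$ parts. It is also the kernel of the map that substitutes, for the generic matrix, a product of two generic matrices of inner size $r$. See \cite{ABW,DP}.

\section{Reduction to the Case of Tensor Trains}\label{sec:trains}

\subsection{Tensor trains}

Fix $d\geq2$ and $m,r\geq1$. For a finite set $S$ put $\widehat S=S\sqcup\{*_1,\ldots,*_m\}$ and
\[ C(S)=K[z_w : w\in\widehat S^{\,d}]. \]
Put $r_0=r_d=1$ and $r_1=\cdots=r_{d-1}=r$. Let $T(S)$ be the polynomial ring over $K$ in the entries of $r_{s-1}\times r_s$-matrices $X^{(s)}_i$, for $s\in[d]$ and $i\in\widehat S$. Both rings carry the standard grading, and $T$ is a free $\FI$-algebra on generators of width at most $1$. The tensor train parametrisation is
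\[ \mu:C\to T,\qquad z_{i_1\ldots i_d}\mapsto X^{(1)}_{i_1}\cdots X^{(d)}_{i_d}. \]
The group $G=\GL_r^{d-1}$ acts on the matrices by $X^{(s)}_i\mapsto g_{s-1}X_i^{(s)}g_s^{-1}$, where $g_0=g_d=1$. Every variable has a weight $\nu$ with $|\nu|\leq2$. The integral form $T_\ZZ(S)$ is good, by the Cauchy filtration and (G2).

For $s\in[d-1]$, the $s$-th \emph{flattening} of $z$ is its arrangement as a matrix with rows indexed by $\widehat S^{\,s}$ and columns by $\widehat S^{\,d-s}$. Let $D\subseteq C$ be generated by the $(r+1)$-minors of these flattenings. Each minor involves at most $d(r+1)$ elements of $S$, so $D$ is a finitely generated $\FI$-ideal.

The next proposition is a case of the fundamental theorems for quiver invariants \cite{Don,Zub}; for tensor trains see also \cite{HCSS}. We include a proof because we need it over every ring.

\begin{prop}\label{prop:fft}
The map $\mu$ has image $T^G$ and kernel $D$.
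\end{prop}

\begin{proof}
Fix $S$ and drop it from the notation. Since $H^1(G,T_\ZZ)=0$, we have $T^G=T_\ZZ^G\otimes K$. So we may assume that $K=\ZZ$.

For a functor $F$, the generic linear map $U\to V$ induces a map
\begin{equation}\label{eq:unit}
F(U)\to\bigl(\Sym(U\otimes V^*)\otimes F(V)\bigr)^{\GL(V)}.
\end{equation}
This is an isomorphism if $F=\bS_\lambda$ and $\bS_\lambda V\neq0$. Indeed, the Cauchy filtration and (G2) identify the target with $\bS_\lambda U$, naturally in $U$, so the map is multiplication by an integer. For $U=V$, specialising the generic map to the identity gives a left inverse, so that integer is $\pm1$.

Put $W=\ZZ^{\widehat S}$ and $V_s=\ZZ^{r_s}$, so that $T=\bigotimes_{s=1}^d\Sym(V_{s-1}\otimes W\otimes V_s^*)$. For $0\leq s<d$ let $T_s$ and $G_s$ consist of the first $s$ factors of $T$ and $G$. The products of the first $s$ matrices define a linear map $W^{\otimes s}\to V_s$ with coefficients in $T_s$, and hence a map
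\[ \eta_s(F):F(W^{\otimes s})\to(T_s\otimes F(V_s))^{G_s}. \]
We claim that $\eta_s(F)$ is surjective for good $F$. This is clear for $s=0$. For $s>0$, the source is exact in $F$ and the target is left exact, so we may take $F=\bS_\lambda$. If $\bS_\lambda V_s=0$ there is nothing to prove. Otherwise \eqref{eq:unit}, with $U=V_{s-1}\otimes W$, identifies $\eta_s(\bS_\lambda)$ with $\eta_{s-1}(\bS_\lambda(-\otimes W))$. The claim follows by induction.

Set $\mu_s=\eta_s(\Sym(-\otimes W^{\otimes(d-s)}))$. These maps have source $C$, with $\mu_0=\id$ and $\mu_{d-1}=\mu$. In particular, $\mu(C)=T^G$.

The map $\mu_s$ is $\mu_{s-1}$ followed by the substitution that factors the generic $(V_{s-1}\otimes W)\times W^{\otimes(d-s)}$-matrix through $V_s$. That substitution has kernel $T_{s-1}\otimes F(V_{s-1})$, where $F(U)$ is the ideal of $(r+1)$-minors in $\Sym((U\otimes W)\otimes W^{\otimes(d-s)})$. This functor $F$ is good, and $F(W^{\otimes(s-1)})\subseteq D$. If $\mu_s(f)=0$, then the claim shows that $\mu_{s-1}(f)\in\mu_{s-1}(D)$. Thus $\Ker\mu_s\subseteq D+\Ker\mu_{s-1}$ for all $s\geq 1$, and so $\Ker\mu\subseteq D$. The reverse inclusion is clear.
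\end{proof}

\subsection{Filling in the diagonal}

The generators of $B$ form tensors without diagonal entries. In \cite{DEFM} these entries are filled in separately at each point. We instead multiply by a Vandermonde determinant in new variables, after which the diagonal can be filled with zeros.

Write $B[t]$ for the $\FI$-algebra $S\mapsto B(S)[t_i:i\in S]$, and extend $\phi$ to $B[t]\to A[t]$. Put $\Delta(i_1,\ldots,i_e)=\prod_{a<b}(t_{i_a}-t_{i_b})$ and $\Delta_n=\Delta(1,\ldots,n)$.

\begin{lem}\label{lem:diagonal}
Let $\phi$ be as in the Main Theorem. For suitable $d,m,r$ there are morphisms $\theta:C\to B[t]$ and $\chi:T\to A[t]$ such that
\begin{enumerate}
\item $\chi\circ\mu=\phi\circ\theta$;
\item for each $f\in B([n])$ there are $k\geq0$ and a homogeneous $F\in C([n])$ with $\theta(F)=\Delta_n^kf$.
\end{enumerate}
Both properties persist under every base change of $K$.
\end{lem}

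\begin{proof}
Choose $y_g\in B[t]([e_g])$, for $g\in[m]$, such that $y_1=1$ with $e_1=0$, $y_2=t_1$ with $e_2=1$, and $y_3,\ldots,y_m$ generate $B$. Take $d>\max_g e_g$. For an element $y$ of an $\FI$-algebra evaluated at $[e]$, write $y(i_1,\ldots,i_e)$ for its image under the injection $a\mapsto i_a$. For $e=e_g$ and distinct $i_1,\ldots,i_e\in S$, define
\[ \theta(z_{i_1\ldots i_e*_g\ldots*_g})=\Delta(i_1,\ldots,i_e)\,y_g(i_1,\ldots,i_e). \]
Let $\theta$ send all other variables to zero.

For $S=[n]$, the image of $\theta$ contains all $t_i$, and hence all $\Delta_n\cdot y_g(i_1,\ldots,i_e)$. So it contains $\Delta_n^kf$ for large $k$. A preimage can be made homogeneous using the variable $z_{*_1\ldots*_1}$, which is sent to $1$. This proves (2), also after base change.

Fix $g$ and put $e=e_g$. Since $A[t]$ is generated in width at most $1$, the element $\phi(y_g)$ is a finite sum of products $b_0b_1(1)\cdots b_e(e)$ with $b_0\in A(\emptyset)$ and $b_s\in A[t]([1])$. This expression can be evaluated on any tuple in $S^e$, even one with repetitions. Multiply it by the monomial expansion of $\Delta$. We obtain a nonempty finite set $\Lambda_g$ and elements $a_{l,0}\in A(\emptyset)$ and $a_{l,s}\in A[t]([1])$ such that
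\[ \phi\theta(z_{i_1\ldots i_e*_g\ldots*_g})=\sum_{l\in\Lambda_g}a_{l,0}\,a_{l,1}(i_1)\cdots a_{l,e}(i_e) \]
for \emph{all} $(i_1,\ldots,i_e)\in S^e$. Indeed, both sides vanish if an index is repeated.

Identify $\bigsqcup_g\Lambda_g$ with $[r]$. Let $\chi$ send $X_i^{(s)}$ to the diagonal matrix (a row if $s=1$, a column if $s=d$) whose entry at $l\in\Lambda_g$ is
\[
\begin{cases}
a_{l,s}(i)&\text{if $s\leq e_g$ and $i\in S$,}\\
1&\text{if $e_g<s<d$ and $i=*_g$,}\\
a_{l,0}&\text{if $s=d$ and $i=*_g$,}\\
0&\text{otherwise.}
\end{cases}
\]
Multiplying out these matrices gives (1).
\end{proof}

For an $\FI$-ideal $J\supseteq\Ker\phi$, let $\tJ\subseteq C$ be generated by the homogeneous elements of $\theta^{-1}(J[t])$. It contains $D$, because $\phi\theta(D)=\chi\mu(D)=0$.

\begin{lem}\label{lem:transfer}
Let $\tI\subseteq\tJ$ be generated by $F_1,\ldots,F_l$. Let $I\subseteq J$ be generated by the coefficients of $\theta(F_1),\ldots,\theta(F_l)$ as polynomials in the $t_i$. If any one of the properties (1), (2), (3) of the Main Theorem holds for $(\tJ,\tI,N)$, then it holds for $(J,I,N)$.
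\end{lem}

\begin{proof}
We have $\theta(\tI)\subseteq I[t]$. For $f\in J([n])$ choose $F$ as in Lemma~\ref{lem:diagonal}; then $F\in\tJ([n])$. Note that every power of $\Delta_n$ has a monomial with coefficient $1$.

If $NF\in\tI$, then $N\Delta_n^kf\in I[t]$, and comparing coefficients gives $Nf\in I$. In the same way, $F^N\in\tI$ gives $f^N\in I$. Finally, an equation of integral dependence for $F$ yields
\[ (\Delta_n^kf)^e+\sum_{j=1}^ec_j(\Delta_n^kf)^{e-j}=0\qquad\text{with }c_j\in I^j[t]. \]
Take the coefficient of a monomial that has coefficient $1$ in $\Delta_n^{ke}$. The result is an equation of integral dependence for $f$ over $I$.
\end{proof}

\section{Degrees of Syzygies}\label{sec:slope}

Let $P=\ZZ[x_1,\ldots,x_k]$ with the standard grading. For a nonnegatively graded $P$-module $M$, not necessarily finitely generated, write $H_i(M)=\operatorname{Tor}_i^P(M,\ZZ)$ for its Koszul homology.

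\begin{de}
Let $c\geq1$. The module $M$ has \emph{slope at most $c$} if, for all $i\geq0$, the group $H_i(M)$ vanishes in degrees greater than $c(i+1)$.
\end{de}

For any graded abelian group $V$ we have $H_0(P\otimes V)=V$ and $H_i(P\otimes V)=0$ for $i>0$. The bound in the next lemma is independent of the number of variables.

\begin{lem}\label{lem:slope}
An $a$-bounded homogeneous ideal $Q\subseteq K[x_1,\ldots,x_k]$ has slope at most $a^2$.
\end{lem}

\begin{proof}
By the long exact sequence, it suffices to show that $H_i(K[x]/Q)$ vanishes in degrees greater than $a^2i$. Filter the Koszul complex of $K[x]/Q$ by the monomial order, giving $x^ue_{j_1}\wedge\cdots\wedge e_{j_i}$ the monomial $x^ux_{j_1}\cdots x_{j_i}$. This filtration is finite in each degree, and the associated graded complex is the Koszul complex of $M=K[x]/\ini(Q)$. So it suffices to treat $M$.

Write $\ini(Q)=\bigoplus_u\fc_ux^u$. Each $\fc_u$ is generated by a subset of a fixed set of at most $a$ coefficients, so only finitely many ideals $\fc_u$ occur. Moreover, $x^u$ has a divisor $x^v$ of degree at most $a^2$ with $\fc_v=\fc_u$. To find it, choose for each coefficient in that subset one generating term whose monomial divides $x^u$, and take the least common multiple of these monomials.

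We construct ideals $0=K_0\subsetneq K_1\subsetneq\cdots\subsetneq K_n=K$ such that the image of each $\fc_u$ in $K/K_{l-1}$ either contains $K_l/K_{l-1}$ or meets it in zero. Given $K_{l-1}\neq K$, take a maximal, possibly empty, family of these images with nonzero intersection, and let $K_l/K_{l-1}$ be that intersection. The process ends because $K$ is Noetherian.

It follows that
\[ K_lM/K_{l-1}M\cong(P/\mathfrak m_l)\otimes(K_l/K_{l-1}), \]
where $\mathfrak m_l$ is the monomial ideal spanned by the $x^u$ with $K_l\subseteq\fc_u+K_{l-1}$. By the above, $\mathfrak m_l$ is generated in degrees at most $a^2$. So the $i$-th term of the Taylor resolution of $P/\mathfrak m_l$ \cite[Exercise 17.11]{Eis} is generated in degrees at most $a^2i$. As $P/\mathfrak m_l$ is free over $\ZZ$, this resolution stays exact after tensoring with $K_l/K_{l-1}$. This proves the bound for each $K_lM/K_{l-1}M$, and hence for $M$.
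\end{proof}

\section{Lifting Matrix-Valued Invariants}\label{sec:lifting}

\subsection{A vanishing range}

Fix an integer $h\geq\max\{1,\hgt\delta,\dim\sU\}$. Given $b\geq1$, put $\kappa=4b(r+h)$. For each prime $p$ define a $G$-module $E_p$, free over $\ZZ_{(p)}$, by
\[
E_p=\begin{cases}
\ZZ_{(p)}&\text{if }p>\kappa,\\
\nabla((q-1)\delta)\otimes\ZZ_{(p)}&\text{if }p\leq\kappa,
\end{cases}
\]
where $q$ is the least power of $p$ greater than $\kappa$. Let $n_p$ be the rank of $E_p$. Then $n_p=1$ for all but finitely many $p$.

\begin{lem}\label{lem:vanishing}
Let $Y$ be a good $G$-module over $\ZZ$, let $j\geq1$, and let $M$ be a $G$-module all of whose weights satisfy $|\nu|\leq bj$. Then $H^j(G,Y\otimes M\otimes\End E_p)=0$ for all primes $p$.
\end{lem}

\begin{proof}
By (G1) we may assume that $Y$ and $M$ are finitely generated over $\ZZ$. Filtering $M$, we may assume that it is torsion-free or killed by a prime. A prime other than $p$ makes the tensor product zero. If $M$ is torsion-free, then the cohomology group $H$ in question is a finitely generated $\ZZ_{(p)}$-module, and $H/pH$ embeds into the corresponding group for $M/pM$. By Nakayama's lemma we may therefore work over $\FF_p$.

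Write $E=E_p/pE_p$. The module $Y\otimes E^*$ is good by (G2) and (G5). So it suffices to prove, for all dominant $\lambda$, that
\begin{equation}\label{eq:vanish}
H^j(G,\nabla(\lambda)\otimes M\otimes E)=0.
\end{equation}

\emph{Case 1: $j<2h$.} All weights of $M$ satisfy $|\nu|\leq2bh$. If $p>\kappa$, then the composition factors of $M$ are dual Weyl modules by (G4). If $p\leq\kappa$, then all $(q-1)\delta+\nu$ are dominant, and (G3) applies. Either way $M\otimes E$ is good, and \eqref{eq:vanish} follows from (G2).

\emph{Case 2: $j\geq2h$.} Suppose that \eqref{eq:vanish} fails. Use (G3) and filter the $\sB$-module $M$ by lines. Then for some weight $\nu$ of $M$ we have
\[ 0\neq H^j(\sB,E\otimes(\lambda+\nu))=\bigl(H^j(\sU,E)\otimes(\lambda+\nu)\bigr)^{\sT}. \]
So $\omega=-\lambda-\nu$ is a weight of $H^j(\sU,E)$, and $\hgt\omega\leq rbj$. We show that, on the contrary, every weight $\omega$ of $H^j(\sU,E)$ has height greater than $rbj$.

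Let $p>\kappa$, so that $E=\FF_p$ and $p$ is odd. The group $\sU$ has a $\sT$-stable central series whose quotients are the root groups $\sU_{-\alpha}$. By the Hochschild--Serre spectral sequence, $\omega$ is a weight of $\bigotimes_{\alpha>0}H^{j_\alpha}(\sU_{-\alpha},\FF_p)$ for some $j_\alpha$ with sum $j$. By (G6), the weights of the factor indexed by $\alpha$ have the form $k\alpha$ with $k\geq\max\{0,p(j_\alpha-1)/2\}$. Hence
\[ \hgt\omega\geq p(j-h)/2\geq pj/4>rbj. \]

Now let $p\leq\kappa$ and $q=p^e$. By (G5), $H^j(\sU,E)=H^j(\sU/\sU_e,E^{\sU_e})$, and $E^{\sU_e}$ is one-dimensional. So it is the lowest weight line, whose weight has height $-(q-1)\hgt\delta$. The coordinate ring of $\sU/\sU_e$ consists of the $q$-th powers in $\FF_p[\sU]$, so all weights of its augmentation ideal have height at least $q$. The normalised Hochschild complex now gives
\[ \hgt\omega\geq qj-qh\geq qj/2>rbj. \qedhere \]
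\end{proof}

\subsection{The lifting property}

Let $P=T_\ZZ(S)$ for some finite set $S$. Call a graded $G$-equivariant $P$-module $M=\bigoplus_{n\geq0}M_n$ \emph{admissible} if all weights of $M_n$ satisfy $|\nu|\leq2n$. Examples are the homogeneous $G$-stable ideals of $T(S)$, and direct sums of shifts $T(S)(-e)$ with $e\geq0$.

\begin{prop}\label{prop:lifting}
Let $c\geq1$, and define the modules $E_p$ using $b=4c$. For every $S$, every equivariant graded surjection $M\to M'$ of admissible modules of slope at most $c$, and every prime $p$, the map
\[ (M\otimes\End E_p)^G\to(M'\otimes\End E_p)^G \]
is surjective.
\end{prop}

\begin{proof}
Let $Z^{(0)}$ be the kernel of $M\to M'$. We show that $H^1(G,Z^{(0)}\otimes\End E_p)=0$. To do so, we construct admissible modules $Z^{(i)}$ such that
\begin{itemize}
\item[(a)] $H_l(Z^{(i)})$ vanishes in degrees greater than $2c(i+l+1)$, for all $l\geq0$;
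\item[(b)] $Z^{(i)}$ vanishes in degrees less than $i$.
\end{itemize}
For $i=0$, property (a) follows from the exact sequence $H_{l+1}(M')\to H_l(Z^{(0)})\to H_l(M)$.

Given $Z^{(i)}$, let $V^{(i)}$ be the sum of its graded pieces of degree at most $2c(i+1)$. By (a) for $l=0$, this generates $Z^{(i)}$. Define $Z^{(i+1)}$ by the exact sequence of admissible modules
\[ 0\to Z^{(i+1)}\to P\otimes V^{(i)}\to Z^{(i)}\to0. \]
Then $H_l(Z^{(i+1)})\cong H_{l+1}(Z^{(i)})$ for $l\geq1$, and the sequence $H_1(Z^{(i)})\to H_0(Z^{(i+1)})\to V^{(i)}$ is exact. This gives (a) for $i+1$. The map $P\otimes V^{(i)}\to Z^{(i)}$ is bijective in degrees at most $i$, which gives (b).

The weights of $V^{(i)}$ satisfy $|\nu|\leq b(i+1)$, and $P$ is good. So Lemma~\ref{lem:vanishing} gives $H^{i+1}(G,P\otimes V^{(i)}\otimes\End E_p)=0$. Hence the connecting homomorphisms
\[ H^1(G,Z^{(0)}\otimes\End E_p)\to H^2(G,Z^{(1)}\otimes\End E_p)\to\cdots \]
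are injective. They preserve the grading, and by (b) the terms are eventually zero in any fixed degree. So the first term is zero.
\end{proof}

\section{Proof of the Main Theorem}\label{sec:proof}

In the two propositions of this section, $\tJ$ is any homogeneous $\FI$-ideal of $C$ that contains $D$.

\subsection{Traces and determinants}

\begin{prop}\label{prop:trace}
There are a finitely generated $\FI$-ideal $\tI$ with $D\subseteq\tI\subseteq\tJ$ and an integer $N\geq1$ such that $NF\in\tI$ and $F^N\in\tI^N+D\subseteq\tI$ for all $F\in\tJ$.
\end{prop}

\begin{proof}
Let $Q$ be the $\FI$-ideal of $T$ generated by $\mu(\tJ)$. It is homogeneous and $G$-stable. By Theorem~\ref{thm:noeth}, it is generated by the images of finitely many homogeneous elements of $\tJ$. Let $\tI$ be generated by these elements and $D$.

Fix $n$. Let $f_1,\ldots,f_k\in T([n])^G$ be the images of the chosen generators of $Q$ under all injections into $[n]$. They define an equivariant surjection of admissible modules
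\[ \bigoplus_{l=1}^kT([n])(-\deg f_l)\to Q([n]). \]
The degrees of the $f_l$ are bounded independently of $n$. So, by Lemmas~\ref{lem:bounded} and~\ref{lem:slope}, both modules have slope at most some $c$ that is \emph{independent of $n$}. Take the modules $E_p$ of Proposition~\ref{prop:lifting} for this $c$, and put $N=\prod_pn_p$.

Let $F\in\tJ([n])$, put $f=\mu(F)$, and let $p$ be a prime. The element $f\otimes\id$ of $Q([n])\otimes\End E_p$ is invariant. By Proposition~\ref{prop:lifting},
\[ f\cdot\id=\sum_{l=1}^kf_l\Phi_l\qquad\text{with }\Phi_l\in\bigl(T([n])\otimes\End E_p\bigr)^G. \]
This is an identity of $n_p\times n_p$-matrices over $T([n])\otimes\ZZ_{(p)}$. The group $G$ acts on $\End E_p$ by conjugation. Hence the traces $\tr\Phi_l$ are invariant, and so are the coefficients of the polynomial $\det(\sum_lu_l\Phi_l)$, which is homogeneous of degree $n_p$ in the indeterminates $u_l$. By Proposition~\ref{prop:fft}, all of them lie in $\mu(C([n]))\otimes\ZZ_{(p)}$. Taking the trace and the determinant of the identity gives
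\[ n_pf\in\mu(\tI)\otimes\ZZ_{(p)}\qquad\text{and}\qquad f^{n_p}\in\mu(\tI^{\,n_p})\otimes\ZZ_{(p)}. \]
This holds for all $p$, and $n_p$ divides $N$. Therefore $Nf\in\mu(\tI)$ and $f^N\in\mu(\tI^N)$. As $\Ker\mu=D\subseteq\tI$, the proposition follows.
\end{proof}

\subsection{Integral dependence}

\begin{lem}\label{lem:valuation}
Let $O$ be a valuation ring and $z\in O^{\widehat S^d}$. Let $\mathfrak d\subseteq O$ be generated by the $(r+1)$-minors of the flattenings of $z$. Then there are $\varepsilon\in O$ with $\varepsilon^{r+1}\in\mathfrak d$, and $r_{s-1}\times r_s$-matrices $X_i^{(s)}$ over $O$, such that
\[ z_{i_1\ldots i_d}\equiv X^{(1)}_{i_1}\cdots X^{(d)}_{i_d}\pmod{\varepsilon}\qquad\text{for all }i_1,\ldots,i_d. \]
\end{lem}

\begin{proof}
The $s$-th flattening has a Smith normal form, with diagonal entries $e_1\mid e_2\mid\cdots$, padded with zeros. Put $\varepsilon_s=e_{r+1}$. Then $\varepsilon_s^{r+1}$ is a multiple of $e_1\cdots e_{r+1}\in\mathfrak d$. Let $\varepsilon$ be an $\varepsilon_s$ of least valuation, and put $R=O/\varepsilon O$. Over $R$, every flattening factors through $R^r$.

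We show by induction on the order that a tensor over $R$ of any format with this property is a tensor train. Order $1$ is trivial. Write the first flattening as $Z=Z_1Z_2$, where $Z_1$ has $r$ columns. The Smith form of a lift of $Z_1$ shows that $Z_1=XZ_1'$, where $X$ has at most $r$ columns and has a left inverse $X'$. Then $Z=X(X'Z)$.

Merge the first two indices of $X'Z$ to obtain a tensor of order one less. Its flattenings are left multiples of flattenings of the original tensor, so they factor through $R^r$. By induction it is a tensor train, and prefixing the rows of $X$ gives a tensor train for the original tensor. Finally, pad the matrices with zeros and lift them to $O$.
\end{proof}

\begin{prop}\label{prop:integral}
The ideal $\tJ$ is integral over a finitely generated $\FI$-ideal $\tI\subseteq\tJ$.
\end{prop}

\begin{proof}
Let $C_+\subseteq C$ be the ideal generated by the variables, and define
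\[ \mu':C\to T'=T\otimes_K(C/C_+^{r+1}),\qquad z_w\mapsto\mu(z_w)\otimes1+1\otimes z_w. \]
A monomial of degree at most $r$ in $C(S)$ involves at most $dr$ elements of $S$. So $T'$ is a finitely generated $\FI$-module over $T$. By Theorem~\ref{thm:noeth} there is a finitely generated $\tI$ with $D\subseteq\tI\subseteq\tJ$ and $\mu'(\tI)T'=\mu'(\tJ)T'$.

Let $\gamma:C(S)\to O$ be a ring homomorphism to a valuation ring. By Lemma~\ref{lem:valuation}, the composite $C(S)\to O/\gamma(D)O$ factors through $\mu'$: send the variables of $T(S)$ to the entries of the matrices in the lemma, and $1\otimes z_w$ to the error term in position $w$. Hence
\[ \gamma(\tJ)\subseteq\gamma(\tI)O+\gamma(D)O=\gamma(\tI)O. \]
Since this holds for every $\gamma$, the valuative criterion \cite[Propositions 1.1.5 and 6.8.2]{SH} shows that $\tJ(S)$ is integral over $\tI(S)$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
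Choose $\theta$ and $\chi$ as in Lemma~\ref{lem:diagonal}, and let $\tJ$ be the ideal associated with $J$ in Section~\ref{sec:trains}. Let $\tI$ be the sum of the ideals from Propositions~\ref{prop:trace} and~\ref{prop:integral}, and take $N$ from Proposition~\ref{prop:trace}. Then (1), (2) and (3) hold for $(\tJ,\tI,N)$. By Lemma~\ref{lem:transfer} they hold for $(J,I,N)$, with $I\subseteq J$ finitely generated.
\end{proof}

\section{Uniformity in the Field}\label{sec:uniform}

Kernels need not commute with base change, so Theorem~\ref{thm:uniform} does not follow by specialising the Main Theorem. We control the difference with a second application of Proposition~\ref{prop:lifting}. A subscript $L$ denotes base change to $L$.

\begin{prop}\label{prop:family}
Let $\phi:B\to A$ be as in the Main Theorem. There are a finite set $\Sigma$ of elements of $B$ and an integer $N\geq1$ with the following property. For every homomorphism from $K$ to a field $L$, the images of some elements of $\Sigma$ generate an $\FI$-ideal $I\subseteq\Ker(\phi_L)$ such that $Nf\in I$ and $f^N\in I$ for all $f\in\Ker(\phi_L)$.
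\end{prop}

\begin{proof}
Solutions over finitely many locally closed pieces of $\Spec K$ can be combined: clear denominators, lift the sets $\Sigma$ to $B$, take their union, and multiply the integers $N$. By Noetherian induction we may therefore assume that $K$ is a domain, and we may invert finitely many nonzero elements of $K$.

\emph{Step 1: a kernel in width one.} Take $\theta$ and $\chi$ from Lemma~\ref{lem:diagonal}. Let $\tJ\subseteq C$ and $\tJ'\subseteq C_L$ be the ideals associated with $\Ker\phi$ and $\Ker(\phi_L)$. Define
\[ \psi:T\to A'=A[t]\otimes\ZZ[G][u] \]
on elements of degree $k$ as the coaction $T\to T\otimes\ZZ[G]$, followed by $\chi\otimes\id$ and by multiplication with $u^k$. The $\FI$-algebra $A'$ is finitely generated in width at most $1$. The map $\psi$ is equivariant for the translation action on $\ZZ[G]$, so $Q=\Ker\psi$ is homogeneous and $G$-stable. A homogeneous invariant lies in $Q$ if and only if $\chi$ sends it to zero. By Proposition~\ref{prop:fft} and Lemma~\ref{lem:diagonal}, it follows that
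\[ Q^G=\mu(\tJ),\qquad\text{and likewise}\qquad\Ker(\psi_L)^G=\mu_L(\tJ'). \]

\emph{Step 2: generic base change.} Write $A'=(T\otimes_KP)/\Gamma$ compatibly with $\psi$, where $P$ is free on finitely many generators of width at most $1$. Order monomials by comparing first their parts in $P$ and then their parts in $T$, using the orders of Section~\ref{sec:prelim}. Increasing injections preserve this order, so $\ini(\Gamma)$ is generated as an $\OI$-ideal by finitely many nonzero terms. Invert their coefficients.

Now $\ini(\Gamma)$ is generated by monomials of degree at most some $a\geq1$. For each $n$, the monomials outside $\ini(\Gamma)$ form a $K$-basis of $A'([n])$. Those among them that lie in $T$ form a basis of the image of $\psi$, because a monomial smaller than a monomial of $T$ also lies in $T$. Thus the image and the cokernel of $\psi$ are free over $K$, and $\Ker(\psi_L)=Q_L$ for all $L$. Moreover, $\ini(Q)$ and $\ini(Q_L)$ are both spanned by the monomials of $\ini(\Gamma)$ that lie in $T$. So $Q([n])$ and $Q_L([n])$ are $a$-bounded, and have slope at most $a^2$, for all $n$ and $L$.

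\emph{Step 3: lifting invariants from $L$.} Take the modules $E_p$ of Proposition~\ref{prop:lifting} for $c=a^2$, and put $N_1=\prod_pn_p$. Let $p$ be the characteristic of $L$, or any prime if that characteristic is zero. Choose a surjection $K'\to L$ from a polynomial ring over $K$, possibly in infinitely many variables. The module $Q([n])\otimes_KK'$ is a direct sum of copies of $Q([n])$. So Proposition~\ref{prop:lifting} applies to its surjection onto $Q_L([n])$.

Hence, for $f\in Q_L([n])^G$, the matrix $f\cdot\id$ lifts to an invariant matrix with entries in $Q([n])\otimes_KK'\otimes\ZZ_{(p)}$. The trace and the determinant of this lift lie in $Q([n])^G\otimes_KK'\otimes\ZZ_{(p)}$, and they map to $n_pf$ and $f^{n_p}$. Let $\tJ C_L$ be the extension of $\tJ$ to $C_L$. It is the $L$-span of the image of $\tJ$, and it contains $\Ker\mu_L$. By Step 1 we have shown that
\[ N_1F\in\tJ C_L\quad\text{and}\quad F^{N_1}\in\tJ C_L\qquad\text{for all }F\in\tJ'. \]

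\emph{Step 4: conclusion.} Apply Proposition~\ref{prop:trace} to $\tJ$ over $K$, obtaining $\tI$ and an integer $N_2$. Let $H\in\tJ C_L$. Then $N_2H\in\tI C_L$, and we claim that $H^{N_2^2}\in\tI C_L$. This is clear if $N_2$ is invertible in $L$. Otherwise $L$ has characteristic $p$ dividing $N_2$, and some power $q$ of $p$ satisfies $N_2\leq q\leq N_2^2$. Since $H$ is an $L$-linear combination of images of elements of $\tJ$ and the $q$-th power map is additive, $H^q\in\tI C_L$. This proves the claim.

With $N=N_1N_2^2$, both $NF$ and $F^N$ thus lie in $\tI C_L\subseteq\tJ'$ for all $F\in\tJ'$. Let $\Sigma$ consist of the coefficients of the images under $\theta$ of finitely many generators of $\tI$. Neither $\Sigma$ nor $N$ depends on $L$, and Lemma~\ref{lem:transfer}, applied over $L$, completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
For a given $c$ there are finitely many choices for the numbers and widths of the generators and relations. For each choice, regard the coefficients of the relations of $A$, and of the images of the generators of $B$, as indeterminates. This defines a morphism over a polynomial ring $K$ in finitely many variables over $\ZZ$. Every morphism of complexity at most $c$ over a field is a base change of one of these finitely many morphisms.

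Apply Proposition~\ref{prop:family} to each of them. Let $N(c)$ be a common multiple of the resulting integers that is also at least as large as the cardinalities of the sets $\Sigma$, and as the widths and degrees of their elements. Then (2) holds, and (1) follows because $N(c)f\in I$ for all $f\in\Ker\phi$.
\end{proof}

\end{document}
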